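\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}[1]{\medskip\noindent\textbf{#1.}}

\title[Fixed subgroups of GBS groups via the affine group]{Fixed subgroups of generalised Baumslag--Solitar groups via the affine group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones and Logan determined the $1$-free generalised Baumslag--Solitar groups in which every automorphism preserving the Bass--Serre tree has a finitely generated fixed subgroup. We give a short proof of their theorem, in which finite generation comes from one orbit count and one computation with $2\times2$ matrices.

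The count does not need the tree to be preserved. As a result, the classification holds for all automorphisms, which answers a question of Jones and Logan.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{fixed subgroup} of an automorphism $\phi$ of a group $G$ is
\[
\fix(\phi)=\{g\in G\mid \phi(g)=g\}.
\]
When $G$ is free of finite rank, this subgroup is finitely generated by a theorem of Gersten \cite{Gersten}. Goldstein and Turner found a short proof of that theorem \cite{GT}, and Bestvina and Handel bounded the rank by that of $G$ \cite{BH}. Finite generation persists in hyperbolic groups \cite{Neumann}, but it fails in the solvable Baumslag--Solitar groups $\BS(1,n)$, $n\geq2$, whose fixed subgroups are described by Mitra and Nair \cite{MN}. Both behaviours occur among generalised Baumslag--Solitar groups, and Jones and Logan \cite{JL} located the dividing line. The purpose of this paper is to give a simpler proof of their main theorem.

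\p{GBS systems}
Let a finitely generated group $G$ act on a tree $T$ with infinite cyclic vertex and edge stabilisers. We call $(G,T)$ a \emph{GBS system} and $G$ a \emph{GBS group}. They are \emph{non-elementary} unless $G$ is $\Z$, $\Z^2$ or the Klein bottle group. The system is \emph{$1$-free} if no edge has the same stabiliser as one of its endpoints. We write $\beta(G)$ for the first Betti number of $T/G$, $\Delta\colon G\to\Q^*$ for the modular homomorphism, and $\aut^T(G)$ for the group of automorphisms preserving $T$; see Section~\ref{sec:prelim}.

\p{Finite generation}
The dividing line is the following condition.
\begin{equation}\tag{$*$}\label{star}
\parbox{0.8\textwidth}{Either $\beta(G)=0$; or $\beta(G)=1$ and $\Delta(G)=\{1,-1\}$; or $\beta(G)=1$ and $\Delta(G)$ is not generated by an integer.}
\end{equation}

\begin{thmletter}[Jones--Logan; Theorem~\ref{thm:main}]\label{intro:main}
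A non-elementary $1$-free GBS system $(G,T)$ satisfies \eqref{star} if and only if every $\phi\in\aut^T(G)$ has a finitely generated fixed subgroup.
\end{thmletter}

To deduce finite generation from \eqref{star}, Jones and Logan argue separately according to whether $\phi$ fixes a point of $T$, how it acts on the stabiliser of that point, and whether $T/G$ is a tree. In the hardest case they immerse the quotient of the fixed tree in $T/G$, lift an infinite ray, straighten the lift by a maximality argument, and follow $\phi$ along it inductively.

We replace these arguments with a single count of the orbits of vertices which $\phi$ moves a bounded distance (Proposition~\ref{prop:count}). The count reduces to showing that $g^{-1}\phi(g)$ takes finitely many values in a given vertex group. We check this after mapping $G$ to the affine group of $\Q$. The map is injective on vertex groups, and it turns $g^{-1}\phi(g)$ into a geometric sum (Lemma~\ref{lem:finite}). As in \cite{JL}, this direction does not use $1$-freeness. We do not treat the rank bounds which are also proved there.

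The affine representation is well known (see for example \cite{CV}), and for $\BS(1,n)$ the same geometric sum appears in \cite{MN}. Labelling cosets of $\fix(\phi)$ by $g^{-1}\phi(g)$ is a device from \cite{GT}, and is also used in \cite{JL}. For the converse direction we keep the examples and the minimality argument of Jones and Logan, and only shorten the verification.

\p{Arbitrary group automorphisms}
Using BNS invariants, Jones and Logan showed that when $\beta(G)=0$ all automorphisms of $G$ have finitely generated fixed subgroups. They ended their introduction by asking whether this can fail in the other cases of \eqref{star}. Our count, combined with the Goldstein--Turner argument, shows that it cannot.

\begin{thmletter}[Theorem~\ref{thm:all}]\label{intro:all}
If a non-elementary GBS group $G$ satisfies \eqref{star}, then every $\phi\in\aut(G)$ has a finitely generated fixed subgroup.
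\end{thmletter}

Thus $\aut^T(G)$ may be replaced by $\aut(G)$ in Theorem~\ref{intro:main}. Theorem~\ref{intro:all} is proved in Section~\ref{sec:all}, which is not needed for Theorem~\ref{intro:main}.

\section{Preliminaries: GBS groups and the affine representation}\label{sec:prelim}

\subsection{Bass--Serre theory}
Our reference is \cite{Serre}. Trees are simplicial, $G$ acts without inversions, and $G_w$ is the stabiliser of $w$. An element is \emph{elliptic} if it fixes a vertex, and an action is \emph{minimal} if it has no proper non-empty invariant subtree.

\begin{proposition}[{\cite[Proposition 7.9]{Bass}}]\label{prop:bass}
Let a group $H$ act on a tree $X$. If $X/H$ is finite and all vertex stabilisers are finitely generated, then $H$ is finitely generated. If $H$ is finitely generated and acts minimally, then $X/H$ is finite.
\end{proposition}

An action in which no edge has the same stabiliser as one of its endpoints is minimal. Indeed, the stabiliser of a vertex outside an invariant subtree fixes the first edge of the geodesic to that subtree. In particular, $T/G$ is finite for a $1$-free GBS system.

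\subsection{GBS groups}\label{sec:gbs}
From now on $(G,T)$ is a non-elementary GBS system with $T/G$ finite. Then $T$ is locally finite, and any two vertex stabilisers intersect with finite index in both.

\p{The modulus}
Given $g\in G$ and an elliptic $x\neq1$, there is a relation $g^{-1}x^qg=x^p$ with $p,q\neq0$, and we put $\Delta(g)=p/q$. This is independent of the choices, and defines a homomorphism which is trivial on elliptic elements \cite[Section 2]{Levitt}. So $g^{-1}x^Ng=x^{N\Delta(g)}$ for all sufficiently divisible $N$.

\p{Presentations}
Lift a maximal subtree of $T/G$ to $T_0\subseteq T$, and let $x_u$ generate $G_u$ for each vertex $u\in T_0$. Each of the $\beta(G)$ remaining edges has a lift $[u,tw]$ with $u,w\in T_0$, and $t\in G$ is its \emph{stable letter}. Reversing the edge replaces $t$ by $t^{-1}$. The $x_u$ and the stable letters generate $G$, with one defining relation
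\begin{equation}\label{eq:rel}
t^{-1}x_u^pt=x_w^q
\end{equation}
for each edge of $T/G$, where $t=1$ for the edges of $T_0$. Fix an element $z\neq1$ of $\bigcap_{u\in T_0}G_u$, and write $z=x_u^{m_u}$.

If $\beta(G)=1$, then $\Delta(G)$ is generated by the modulus $r$ of the stable letter. In this case \eqref{star} says that either $r=-1$, or neither $r$ nor $1/r$ is an integer. In the latter case the denominator of $r^n$ is at least $2^{|n|}$. Hence \eqref{star} implies:
\begin{equation}\tag{$\dagger$}\label{dagger}
\text{every subset of $\Delta(G)$ with bounded denominators is finite.}
\end{equation}

\p{The affine representation}
For $b\in\Q$ and $r\in\Q^*$, write $(b,r)$ for the matrix $\left(\begin{smallmatrix}1&b\\0&r\end{smallmatrix}\right)$. These matrices form the affine group $\Q\rtimes\Q^*$. The \emph{translations} $(c,1)$ form a normal subgroup isomorphic to $\Q$, and $(b,r)^{-1}(c,1)(b,r)=(cr,1)$.

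\begin{lemma}\label{lem:rho}
Setting $\rho(x_u)=(1/m_u,1)$, and $\rho(t)=(0,\Delta(t))$ for stable letters $t$, defines a homomorphism $\rho\colon G\to\Q\rtimes\Q^*$. Its second coordinate is $\Delta$, and it embeds each vertex stabiliser in the translation subgroup.
\end{lemma}

\begin{proof}
Raising \eqref{eq:rel} to the power $m_um_w$ gives $t^{-1}z^{pm_w}t=z^{qm_u}$. So $\Delta(t)\,p/m_u=q/m_w$, which says that $\rho$ respects \eqref{eq:rel}. The second coordinate agrees with $\Delta$ on generators, and every vertex stabiliser is conjugate to some $\langle x_u\rangle$.
\end{proof}

\subsection{Automorphisms and equivariant maps}
Let $\phi\in\aut(G)$. A map $f$ from the vertex set of $T$ to itself is \emph{$\phi$-equivariant} if $f(gw)=\phi(g)f(w)$ for all $g$ and $w$. We say that $\phi$ is \emph{compatible} with $T$, and write $\phi\in\aut^T(G)$, if some automorphism $f$ of $T$ is $\phi$-equivariant. This $f$ is allowed to invert an edge.

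Throughout, we write
\[
F=\fix(\phi)\qquad\text{and}\qquad\delta(g)=g^{-1}\phi(g).
\]
Note that $\delta(g)=\delta(h)$ if and only if $Fg=Fh$, and that every $\phi$-equivariant map commutes with the action of $F$.

\section{Fixed subgroups of compatible automorphisms}

\subsection{Finitely generated fixed subgroups}
We begin with the matrix computation.

\begin{lemma}\label{lem:finite}
Assume \eqref{star}, and suppose that $\phi\in\aut(G)$ fixes an elliptic element $x\neq1$. Then $\delta(G)\cap G_v$ is finite for every vertex $v$.
\end{lemma}

\begin{proof}
Every elliptic element $y$ has a power $y^m\in\langle x\rangle$ with $m\geq1$, and then $\phi(y)^m=y^m$. So $\phi(y)$ is elliptic, and $\rho\phi(y)$ and $\rho(y)$ are translations with the same $m$th power. They are therefore equal. Hence $\rho\phi=\rho$ on the normal subgroup $K$ generated by the elliptic elements.

As $\rho$ is injective on $G_v$, it suffices to show that $\rho\delta(G)\cap\rho(G_v)$ is finite. If $\beta(G)=0$, then $G=K$ and $\rho\delta(G)$ is trivial. Otherwise there is one stable letter $t$, with $\rho(t)=(0,r)$ and $r\neq1$. Computing moduli with $x$ shows that $\Delta(\phi(t))=\Delta(t)$, so $\rho\phi(t)=(b,r)$ for some $b\in\Q$. Each $g\in G$ has the form $kt^n$ with $k\in K$ and $n\in\Z$, and
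\[
\rho\delta(g)=(0,r)^{-n}(b,r)^n=\Bigl(b\,\frac{r^n-1}{r-1},\,1\Bigr).
\]
If $b=0$, this is trivial. If $b\neq0$, requiring it to lie in the cyclic group $\rho(G_v)$ bounds the denominator of $r^n$, which leaves finitely many values by \eqref{dagger}.
\end{proof}

\begin{proposition}\label{prop:count}
Assume \eqref{star}. Let $\phi\in\aut(G)$, let $f$ be $\phi$-equivariant, and let $L\geq0$. Then the set of vertices
\[
B_L=\{w\mid d(w,f(w))\leq L\}
\]
is a finite union of $F$-orbits.
\end{proposition}

\begin{proof}
The set is $F$-invariant since $f$ commutes with $F$. As $T$ is locally finite and $T/G$ is finite, the pairs $(w,f(w))$ with $w\in B_L$ lie in finitely many $G$-orbits. So we may fix $w$ and consider only the vertices $gw$ with $f(gw)=gf(w)$. This equation says that $\delta(g)$ lies in $A=G_{f(w)}$. Since $\delta(g)$ determines the $F$-orbit of $gw$, it is enough to confine $\delta(g)$ to a finite set.

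Choose $x\neq1$ in $G_w\cap A$, and note that $\phi(x)\in A$ by equivariance. If $\phi(x)=x$, apply Lemma~\ref{lem:finite}. If not, then $\langle\delta(x)\rangle$ has finite index in $A\cong\Z$, and
\[
\delta(gx^k)=x^{-k}\delta(g)\phi(x)^k=\delta(g)\delta(x)^k.
\]
Replacing $g$ by a suitable $gx^k$ leaves $gw$ unchanged, and moves $\delta(g)$ into a fixed finite transversal for $\langle\delta(x)\rangle$ in $A$.
\end{proof}

\begin{corollary}\label{cor:if}
If \eqref{star} holds and $\phi\in\aut^T(G)$, then $F$ is finitely generated.
\end{corollary}

\begin{proof}
Take $f$ to be an automorphism of $T$, and $L$ so large that $B_L\neq\emptyset$. The displacement function of a tree isometry is convex, so $B_L$ is the vertex set of a locally finite subtree. The group $F$ acts on it with cyclic stabilisers, and with finite quotient by Proposition~\ref{prop:count}. Now apply Proposition~\ref{prop:bass}.
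\end{proof}

\subsection{Non-finitely generated fixed subgroups}
Here we use the twists chosen in \cite[Section 3.4]{JL}. Given a stable letter $t$ and $y\in\langle z\rangle$, the \emph{twist} $\phi_{t,y}$ sends $t$ to $ty$ and fixes the other generators. It respects \eqref{eq:rel} because $y$ commutes with $x_w$, and its inverse is $\phi_{t,y^{-1}}$.

The formula $f(gu)=\phi_{t,y}(g)u$, for $u\in T_0$, defines a $\phi_{t,y}$-equivariant map. As $y$ fixes $T_0$, the map $f$ fixes both endpoints of each of our chosen lifts of edges, so it preserves adjacency. The inverse twist gives its inverse. Hence $\phi_{t,y}\in\aut^T(G)$.

\begin{lemma}\label{lem:infinite}
Let $(G,T)$ be $1$-free, let $\phi$ be a twist, and let $v$ be a vertex of $T_0$. If $\delta(G)\cap G_v$ is infinite, then $F$ is not finitely generated.
\end{lemma}

\begin{proof}
Let $X\supseteq T_0$ be the subtree fixed by $f$. For a vertex $w\in X$, the automorphism $\phi$ preserves $G_w\cong\Z$ and fixes the non-trivial subgroup $G_w\cap G_v$ pointwise, so $G_w\leq F$. Thus $F$ acts on $X$ with the same stabilisers as $G$, and by $1$-freeness this action is minimal. By Proposition~\ref{prop:bass}, it remains to see that $X/F$ is infinite.

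If $\delta(g)\in G_v$, then $f(gv)=g\delta(g)v=gv$, so $gv\in X$. If $hv$ is in the $F$-orbit of $gv$, then $h\in Fga$ for some $a\in G_v$, and so $\delta(h)=a^{-1}\delta(g)a=\delta(g)$. Distinct elements of $\delta(G)\cap G_v$ therefore give distinct orbits.
\end{proof}

\begin{theorem}[Theorem~\ref{intro:main}]\label{thm:main}
A non-elementary $1$-free GBS system $(G,T)$ satisfies \eqref{star} if and only if every $\phi\in\aut^T(G)$ has a finitely generated fixed subgroup.
\end{theorem}

\begin{proof}
One direction is Corollary~\ref{cor:if}, so suppose that \eqref{star} fails. After reversing an edge if necessary, either some stable letter $t$ has $\Delta(t)\in\Z\setminus\{-1\}$, or there are distinct stable letters $s,t$ with $\Delta(s)\neq1$. Let $\phi=\phi_{t,y}$, where $y=z^N$ and $N\geq1$ is sufficiently divisible. By Lemma~\ref{lem:infinite}, it suffices to find infinitely many values of $\delta$ in $\langle z\rangle$.

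In the first case, put $n=\Delta(t)$. Then $yt=ty^n$, so
\[
\delta(t^k)=t^{-k}(ty)^k=y^{1+n+\dots+n^{k-1}}\qquad(k\geq1).
\]
These elements are distinct, as $n\neq0,-1$.

In the second case, put $h=t^{-1}st$ and $g=s^{-1}h$. Then $\phi(h)=y^{-1}hy$ and $\Delta(h)=\Delta(s)$, so
\[
\delta(g)=h^{-1}y^{-1}hy=z^{N(1-\Delta(s))}\neq1.
\]
Since $\Delta(g)=1$, this element commutes with $g$ for our choice of $N$. So the elements $\delta(g^k)=\delta(g)^k$ are distinct.
\end{proof}

\section{Fixed subgroups of arbitrary automorphisms}\label{sec:all}

For a general $\phi$, the set $B_L$ need not span a subtree. Following Goldstein and Turner \cite{GT}, we let each vertex point towards its image. Following the arrows may lead to an end of $T$, so we first examine the stabilisers of ends.

\begin{lemma}\label{lem:end}
Assume \eqref{star}. Every subgroup $H\leq G$ fixing an end of $T$ is finitely generated.
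\end{lemma}

\begin{proof}
Let $w_0,w_1,\dots$ be a ray to the end, and let $H_i$ be the cyclic subgroup of $H$ fixing $w_j$ for all $j\geq i$. The ascending union $\bigcup_iH_i$ is the kernel of the homomorphism $H\to\Z$ which measures translation towards the end. So it suffices to show that the chain stabilises. We may assume that $H_0$ contains some $x\neq1$, say with $\rho(x)=(c,1)$.

Write $w_i=g_iu_i$ with $u_i\in T_0$. Then $\rho(G_{w_i})$ is generated by the translation $(\Delta(g_i)^{-1}/m_{u_i},1)$, so
\[
[G_{w_i}:\langle x\rangle]=|c\,m_{u_i}\Delta(g_i)|.
\]
These indices are integers, so the $\Delta(g_i)$ have bounded denominators. By \eqref{dagger} the indices take finitely many values. Hence $[H_i:\langle x\rangle]$ is bounded, as required.
\end{proof}

\begin{theorem}[Theorem~\ref{intro:all}]\label{thm:all}
If a non-elementary GBS group $G$ satisfies \eqref{star}, then every $\phi\in\aut(G)$ has a finitely generated fixed subgroup.
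\end{theorem}

\begin{proof}
Let $T$ be a minimal GBS tree for $G$. By a result of Forester \cite{Forester} (see \cite[Section 2]{Levitt}), every automorphism of a non-elementary GBS group preserves the set of elliptic elements. So for each vertex $u\in T_0$ we may choose a vertex $f(u)$ fixed by $\phi(x_u)$, and extend $f$ to a $\phi$-equivariant map. As $T/G$ is finite, there is an $L$ such that $d(f(w),f(w'))\leq L$ for every edge $[w,w']$.

Let $\sigma(w)$ be the neighbour of $w$ in the direction of $f(w)$, with $\sigma(w)=w$ if $f(w)=w$. Then $\sigma$ commutes with $F$. Call an edge \emph{marked} if it has the form $[w,\sigma(w)]$. If $[w,w']$ is unmarked, then $f(w)$ lies on the $w$ side of it and $f(w')$ on the $w'$ side, so
\[
d(f(w),w)+1+d(w',f(w'))=d(f(w),f(w'))\leq L.
\]
Thus $w\in B_L$. By Proposition~\ref{prop:count} and local finiteness, there are finitely many $F$-orbits of unmarked edges. Collapsing all marked edges therefore gives an $F$-tree $T'$ with finite quotient.

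Let $C\subseteq T$ be the preimage of a vertex of $T'$, and let $w$ be a vertex of $C$. The sequence $w,\sigma(w),\sigma^2(w),\dots$ is eventually constant, or eventually alternates across an edge, or never backtracks and so converges to an end. The resulting vertex, edge or end is the same for $w$ and $\sigma(w)$, so it depends only on $C$. It is therefore fixed by the stabiliser of $C$ in $F$, which is finitely generated either because it is cyclic or by Lemma~\ref{lem:end}. Proposition~\ref{prop:bass}, applied to $T'$, completes the proof.
\end{proof}

\end{document}
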